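\documentclass[oneside]{amsart}

\usepackage{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bH}{\mathbb H}
\newcommand{\bM}{\mathbb M}
\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bS}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
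\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Decidability and Borel Complexity of Bi-interpretability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feller and Pinsker proved that bi-interpretability is decidable for model-complete cores of reducts of finitely bounded homogeneous Ramsey structures if both cores are without algebraicity and, in the primitive positive case, both are transitive. We show that it suffices for \emph{one} of the two cores to satisfy these hypotheses, the other being arbitrary, and that weak elimination of imaginaries can take the place of no algebraicity. The proof rests on an algorithm which, for any two cores, decides whether they have a bi-interpretation of prescribed dimension in one direction. We also determine the Borel complexity of first-order bi-interpretability of $\omega$-categorical structures: it is bireducible with the universal countable Borel equivalence relation. In particular it is not smooth, which answers a question of Nies, Schlicht, and Tent. Finally, we answer a question of Feller and Pinsker by showing that existential positive and primitive positive bi-interpretability are not smooth even on structures without algebraicity.
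\end{abstract}

\maketitle

\section{Introduction}

The constraint satisfaction problem $\CSP(\bC)$ of a relational structure $\bC$ asks whether a finite input structure has a homomorphism to $\bC$. The Bodirsky-Pinsker conjecture predicts that this problem is in P or NP-complete whenever $\bC$ is a first-order reduct of a finitely bounded homogeneous structure; see~\cite{Book}. In work on the conjecture, one usually assumes that the homogeneous structure is Ramsey, replaces $\bC$ by its model-complete core, and then studies the polymorphisms of that core.

\subsection{Polymorphisms and bi-interpretability}

Two $\omega$-categorical structures have topologically isomorphic polymorphism clones precisely when they are primitive positive (pp) bi-interpretable, and then their CSPs have the same complexity~\cite{TopoBirk}. First-order (fo) and existential positive (ep) bi-interpretability play the corresponding role for automorphism groups and endomorphism monoids. It is therefore natural to ask whether these equivalences can be recognised by an algorithm. Building on the decidability of pp-definability~\cite{BPT}, Feller and Pinsker gave the following answer.

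\begin{theorem}[Feller and Pinsker {\cite[Theorem~4]{FP}}]\label{thm:FPdec}
Let $\bC',\bD'$ be the model-complete cores of given first-order reducts of finitely bounded homogeneous Ramsey structures $\bA,\bB$. If both $\bC'$ and $\bD'$ are without algebraicity, then it is decidable whether they are (fo/ep)-bi-interpretable. If in addition both $\bA$ and $\bB$ are transitive, then it is decidable whether they are pp-bi-interpretable.
\end{theorem}

Their proof shows that under these hypotheses every bi-interpretation comes from a bijection between the domains, so that the question becomes one about \emph{bi-definability}. This leaves out some of the most familiar bi-interpretations. Allen's interval algebra, for instance, is pp-bi-interpretable with $(\bQ,<)$, see~\cite{Book}, but it has algebraicity and the two structures are not bi-definable.

\subsection{Descriptive set theory}

On the class of all $\omega$-categorical structures in a countable signature, complexity is measured by Borel reducibility. An equivalence relation is \emph{smooth} if it Borel-reduces to equality of real numbers. Among the Borel equivalence relations with countable classes there is a universal one, $E_\infty$, and it is not smooth~\cite{JKL}.

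The complexity of fo-bi-interpretability, equivalently of topological isomorphism of closed oligomorphic groups, was first studied by Kechris, Nies, and Tent~\cite{KNT}. Nies, Schlicht, and Tent~\cite{NST} reduced this relation to $E_\infty$ and left open whether it is smooth. It is smooth for structures with weak elimination of imaginaries~\cite{Paolini} and for structures without algebraicity~\cite{NP}. For the other two notions the following is known.

\begin{theorem}[Feller and Pinsker {\cite[Theorem~5]{FP}}]\label{thm:FPsmooth}
On $\omega$-categorical model-complete cores without algebraicity, ep-bi-interpretability is smooth. On the transitive ones among them, so is pp-bi-interpretability.
\end{theorem}

Feller and Pinsker ask whether smoothness extends to all $\omega$-categorical structures without algebraicity.

\subsection{Our contributions}

\subsubsection{The computational complexity of bi-interpretability}
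Our main result on decidability constrains only one of the two inputs.

\begin{theorem}\label{thm:main}
The following problem is decidable:
\begin{itemize}
\item \textbf{Given:} Finitely bounded homogeneous Ramsey structures $\bA,\bB$ with first-order reducts $\bC,\bD$ in a finite signature, such that at least one of the model-complete cores $\bC',\bD'$ has no algebraicity or has weak elimination of imaginaries.
\item \textbf{Question:} Are $\bC',\bD'$ (fo/ep)-bi-interpretable?
\end{itemize}
Their pp-bi-interpretability is decidable as well under either of the following further assumptions:
\begin{itemize}
\item[(a)] at least one of $\bC',\bD'$ is transitive;
\item[(b)] both are without algebraicity, and all polymorphisms of one of them are essentially injective.
\end{itemize}
\end{theorem}

The core of a transitive structure is transitive, so this contains Theorem~\ref{thm:FPdec}. It allows us, for example, to decide for an arbitrary input whether its core is pp-bi-interpretable with $(\bQ,<)$. Case~(b) needs no transitivity at all, and its assumptions are among the simplifications of the Bodirsky-Pinsker conjecture justified in~\cite{PRSS}.

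Theorem~\ref{thm:main} is derived from a statement with no hypothesis on the cores.

\begin{theorem}\label{thm:dimension}
The following problem is decidable:
\begin{itemize}
\item \textbf{Given:} Finitely bounded homogeneous Ramsey structures $\bA,\bB$ with first-order reducts $\bC,\bD$ in a finite signature, and a number $n\geq1$.
\item \textbf{Question:} Do the model-complete cores $\bC',\bD'$ have a (fo/ep/pp)-bi-interpretation in which the interpretation of $\bD'$ in $\bC'$ has dimension $n$?
\end{itemize}
\end{theorem}

No bound is placed on the interpretation in the opposite direction.

\subsubsection{The Borel complexity of bi-interpretability}
We show that the upper bound of Nies, Schlicht, and Tent is attained.

\begin{theorem}\label{thm:universal}
The relation $E_\infty$ Borel-reduces to (fo/ep/pp)-bi-interpretability of transitive $\omega$-categorical model-complete cores. Consequently, fo-bi-interpretability of $\omega$-categorical structures is Borel bireducible with $E_\infty$, and so is topological isomorphism of closed oligomorphic groups.
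\end{theorem}

The same construction gives an oligomorphic group whose outer automorphism group is not profinite, answering a question from~\cite{NP} (Corollary~\ref{cor:out}). The question of Feller and Pinsker also has a negative answer.

\begin{theorem}\label{thm:noalg}
On $\omega$-categorical structures without algebraicity, ep-bi-interpretability is not smooth. On $\omega$-categorical model-complete cores without algebraicity, pp-bi-interpretability is not smooth.
\end{theorem}

Thus neither hypothesis can be dropped from the first statement of Theorem~\ref{thm:FPsmooth}, and neither transitivity nor the absence of algebraicity can be dropped from the second.

\subsection{Discussion}
The statement one would most like to have is decidability of bi-interpretability for \emph{all} pairs of cores as in Theorem~\ref{thm:dimension}. We neither prove nor refute it. By Theorem~\ref{thm:dimension} it is equivalent to the existence of a computable bound on the dimension needed in one direction. In particular, the primitive positive problem remains open for two non-transitive cores without algebraicity outside case~(b). For such cores a reduction to bi-definability cannot work in general: the proof of Theorem~\ref{thm:noalg} yields $\omega$-categorical cores without algebraicity which are pp-bi-interpretable but not pp-bi-definable. Our decidability results do not address reducts that are not cores.

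The structures built for Theorems~\ref{thm:universal} and~\ref{thm:noalg} have countably infinite signatures, as is permitted in~\cite{NST,NP}. We do not know whether finite signatures suffice.

\subsection{Organization of the paper}
Section~\ref{sect:prelims} collects definitions and the results we quote. In Section~\ref{sect:sorts} we compute with imaginary sorts and prove Theorem~\ref{thm:dimension}. Section~\ref{sect:dec} bounds the dimension and proves Theorem~\ref{thm:main}. Theorems~\ref{thm:universal} and~\ref{thm:noalg} are proved in Sections~\ref{sect:borel} and~\ref{sect:question}, which do not depend on Sections~\ref{sect:sorts} and~\ref{sect:dec}.

\section{Preliminaries}\label{sect:prelims}

\subsection{Groups, monoids, and clones}
Structures $\bC,\bD,\dots$ are countable and relational, with domains $C,D,\dots$. Spaces of functions carry the topology of pointwise convergence. If a group $G$ acts on a set containing $X$, then $G_X$ and $G_{\{X\}}$ are the pointwise and the setwise stabiliser of $X$. We use \emph{Neumann's lemma}: if $X,Y$ are finite and every element of $X$ has an infinite orbit, then $gX\cap Y=\emptyset$ for some $g\in G$.

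Let $\bC$ be $\omega$-categorical and $G=\Aut(\bC)$. For finite $X\subseteq C$, the finite set $\acl(X)$ consists of the elements with a finite $G_X$-orbit. The structure $\bC$
\begin{itemize}
\item has \emph{no algebraicity} if $\acl(X)=X$ for all finite $X$;
\item has \emph{weak elimination of imaginaries} if for every open subgroup $K\leq G$ there is a finite $X\subseteq C$ with $G_X\leq K\leq G_{\{X\}}$;
\item is a \emph{model-complete core}, or \emph{core} for short, if $G$ is dense in $\End(\bC)$.
\end{itemize}
An $m$-ary operation $f$ is \emph{essentially injective} if there is $I\subseteq\{1,\dots,m\}$ such that $f(x)=f(y)$ holds exactly when $x$ and $y$ agree on $I$.

\subsection{Model theory}
We allow equality and the false formula in pp-formulas. In an $\omega$-categorical structure, a relation is (fo/ep/pp)-definable if and only if it is preserved by all automorphisms, endomorphisms, or polymorphisms, respectively; see~\cite{Book}.

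A \emph{(fo/ep/pp)-interpretation} of $\bD$ in $\bC$ of \emph{dimension} $n$ is a surjection $\Gamma\colon U\to D$, where $U\subseteq C^n$, under which the preimages of equality and of the relations of $\bD$ are (fo/ep/pp)-definable. Together with an interpretation $\Delta$ of $\bC$ in $\bD$ it forms a \emph{bi-interpretation} if the graphs of both composites are definable in the same sense. We then say that $\bC$ and $\bD$, in this order, are \emph{bi-interpretable in dimension $n$}.

For $\omega$-categorical structures, a bi-interpretation \emph{induces} a topological isomorphism $\xi$ of the automorphism groups, endomorphism monoids, or polymorphism clones by
\begin{equation}\label{eq:induced}
\xi(f)(\Gamma u_1,\dots,\Gamma u_m)=\Gamma\bigl(f(u_1,\dots,u_m)\bigr).
\end{equation}
Conversely, infinite $\omega$-categorical structures are fo-bi-interpretable if their groups are topologically isomorphic~\cite{AZ}, and pp-bi-interpretable if their clones are~\cite{TopoBirk}. They are ep-bi-interpretable if their monoids are topologically isomorphic and both or neither contain a constant map~\cite[Proposition~39]{FP}. Two such structures are \emph{pp-bi-definable} if a bijection conjugates one polymorphism clone to the other.

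For a core $\bC$, let $\bC^+$ be its expansion by the relation $x=y\vee u=v$. The polymorphisms of $\bC^+$ are the essentially unary operations obtained from $\End(\bC)$; see~\cite{Book}. Hence $\bC^+$ is a core, and a relation is pp-definable in $\bC^+$ if and only if it is ep-definable in $\bC$, if and only if it is fo-definable in $\bC$. So the fo-bi-interpretations and the ep-bi-interpretations of cores $\bC,\bD$ are exactly the pp-bi-interpretations of $\bC^+,\bD^+$.

\subsection{Ramsey theory}
A topological group is \emph{extremely amenable} if each of its continuous actions on a non-empty compact Hausdorff space has a fixed point. A homogeneous structure is Ramsey if and only if its automorphism group is extremely amenable~\cite{KPT}. Extreme amenability passes to finite products, to open subgroups~\cite{BPT}, and along continuous homomorphisms with dense image.

\begin{theorem}[\cite{BPT,Canonical}]\label{thm:canon}
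Let $K$ be an extremely amenable permutation group on a countable set $X$, let $H$ be an oligomorphic group on $C$, and let $F\colon X\to C$. Then the closure of $H\circ F\circ K$ contains a \emph{canonical} function, that is, one which maps every $K$-orbit of tuples into an $H$-orbit.
\end{theorem}

A homogeneous structure $\bA$ in a finite signature is \emph{finitely bounded} if its finite substructures are, up to isomorphism, those omitting a given finite list of \emph{bounds}. An algorithm receives $\bA$ through this list. The orbits of tuples of $\bA$ are then computable, and $\bA$ has effective quantifier elimination. Fix $k\geq2$ bounding the arities of $\bA$, and $\ell\geq k+1$ bounding the sizes of its bounds. We will use the following observation twice.
\begin{itemize}
\item[$(*)$] Assign truth values to all atomic formulas in a countable set of variables. If the restriction to any $\ell$ variables is realised in $\bA$, then so is the whole assignment.
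\end{itemize}
Indeed, the assigned equality is an equivalence relation compatible with the other relations, and the quotient omits all bounds, so it embeds into $\bA$.

A \emph{presented core} is a pair $(\bA,\bC)$, where $\bA$ is a finitely bounded homogeneous Ramsey structure and $\bC$ is a first-order reduct of $\bA$ in a finite signature which is a core.

\begin{theorem}\label{thm:tools}
There are algorithms for the following tasks.
\begin{itemize}
\item[(1)] Given a finite-signature reduct of a finitely bounded homogeneous Ramsey structure, compute its model-complete core as a presented core~\cite[Theorem~8]{FP}; see also~\cite{MP}.
\item[(2)] Given a presented core $(\bA,\bC)$ and a relation definable in $\bA$, decide whether it is pp-definable in $\bC$~\cite{BPT}.
\item[(3)] Given two presented cores, decide whether they are pp-bi-definable~\cite[Theorem~6]{FP}.
\end{itemize}
\end{theorem}

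By~(1), we may assume from now on that the inputs in Theorems~\ref{thm:main} and~\ref{thm:dimension} are presented cores.

\section{On imaginary sorts}\label{sect:sorts}

Throughout this section, $(\bA,\bC)$ is a presented core, $H=\Aut(\bA)$, and $k,\ell$ are as above.

\begin{definition}
A \emph{sort} of $\bC$ of dimension $n$ is a quotient $S=U/{\sim}$, where $U\subseteq C^n$ is non-empty and $\sim$ is an equivalence relation on $U$ which is pp-definable in $\bC$. Every $f\in\Pol(\bC)$ induces an operation $f^S$ on $S$. The sort is \emph{faithful} if $f\mapsto f^S$ is injective. A \emph{decoding} of $S$, of dimension $r$, is a partial surjection $\Delta\colon S^r\to C$ whose graph is invariant under $\Pol(\bC)$.
\end{definition}

In algorithms, an $H$-invariant relation on $S$ and $C$ is represented by its preimage in a power of $C$.

\subsection{Computing a presentation}

Bodirsky, Bodor, and Marimon showed that every structure interpretable in $\bA$ has a finitely bounded homogeneous Ramsey expansion~\cite[Lemma~2.17]{BBM}. We need an effective version which keeps the orbits of $H$. The proof uses the standard fact that extreme amenability provides invariant types.

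\begin{lemma}\label{lem:presentation}
Given a sort $S$, we can compute a finitely bounded homogeneous Ramsey structure $\bA_S$ on $S$ whose orbits of tuples are the orbits of $H$.
\end{lemma}
\begin{proof}
Let $\bA_S$ have one relation for each $H$-orbit on $S^j$ with $j\leq k$.

Let $s\in S$, viewed as a subset of $U$. For each finite $B\subseteq C\cup S$ with $s\in B$, the group $H_B$ has finitely many orbits on $s$. The inverse limit of these finite sets of orbits is a non-empty compact space on which the open subgroup $H_s$ acts continuously, so it has a fixed point. Choose such a point for one $s$ in each $H$-orbit, and translate it by $H$. This gives $H_B$-orbits $p(s,B)\subseteq s$ with
\[
p(s,B')\subseteq p(s,B)\ \text{ for }B\subseteq B',\qquad h\,p(s,B)=p(hs,hB)\ \text{ for }h\in H.
\]
Call $(a_1,\dots,a_r)\in U^r$ a \emph{generic lift} of $\bar s=(s_1,\dots,s_r)$ if $a_i\in p(s_i,B_i)$ for all $i$, where $B_i$ consists of $s_1,\dots,s_r$ and the entries of $a_1,\dots,a_{i-1}$. Generic lifts exist, and by induction on $i$ any two generic lifts of $\bar s$ are conjugate under $H_{\bar s}$. Moreover, $H$ maps generic lifts to generic lifts, and a subsequence of a generic lift is a generic lift of the corresponding subsequence. Hence the $H$-orbit $\sigma(\bar s)$ of a generic lift depends only on the $H$-orbit of $\bar s$ and determines it, and $\sigma$ commutes with passing to subsequences.

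Suppose $\bar s$ and $\bar s'$ satisfy the same atomic formulas in $\bA_S$. An atomic formula of $\bA$ involves at most $k$ of the blocks $a_i$, so their generic lifts satisfy the same atomic formulas in $\bA$. Thus $\sigma(\bar s)=\sigma(\bar s')$, and $\bar s,\bar s'$ are conjugate under $H$. This shows that $\bA_S$ is homogeneous and has the orbits of $H$. So the image of $H$ is dense in $\Aut(\bA_S)$, and $\bA_S$ is Ramsey.

Finally, consider a structure on $\{1,\dots,r\}$ all of whose substructures of size at most $\ell$ embed into $\bA_S$. Introduce a block of $n$ variables for each element. For any set of at most $\ell$ blocks, taken in increasing order, $\sigma$ prescribes a quantifier-free type in $\bA$, and these prescriptions agree on overlaps. By~$(*)$ they are realised simultaneously by some $a_1,\dots,a_r\in U$. Then $i\mapsto a_i/{\sim}$ is an embedding into $\bA_S$. So the structures of size at most $\ell$ which do not embed into $\bA_S$ serve as bounds, and they can be computed.
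\end{proof}

\subsection{Deciding faithfulness}

\begin{lemma}\label{lem:faithful}
A sort is faithful if and only if it has a decoding. We can decide whether this is the case, and if so compute a decoding.
\end{lemma}
\begin{proof}
Let $\bar c=(c_1,\dots,c_m)$ list representatives of the $H$-orbits on $C$. Call a pair $(f,g)$ of $m$-ary polymorphisms \emph{bad} if $f^S=g^S$ and $f(\bar c)\neq g(\bar c)$. A sort with a decoding is faithful, and a faithful sort has no bad pair.

Suppose there is no bad pair. We claim that there is a finite non-empty $E\subseteq S^m$ such that $f^S|_E=g^S|_E$ implies $f(\bar c)=g(\bar c)$. Otherwise, exhaust $S^m$ by an increasing sequence of finite sets and pick a counterexample $(f_j,g_j)$ for each. Since $H$ is oligomorphic, K\H{o}nig's lemma gives a subsequence and $h_j\in H$ along which $(h_jf_j,h_jg_j)$ converges. The limit is a bad pair, which proves the claim. Now
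\[
\Delta(f^S|_E):=f(\bar c)\qquad(f\in\Pol(\bC)\text{ of arity }m)
\]
defines a partial map $S^E\to C$. Its graph is invariant because $\Pol(\bC)$ is closed under composition. It is onto, as one sees by composing projections with elements of $H$. So it is a decoding.

To decide whether a bad pair exists, view $(f,g)$ as one function $F\colon X\to C$ on $X=C^m\times\{0,1\}$. The extremely amenable group $K=H_{c_1}\times\dots\times H_{c_m}$ acts on $X$. Being a bad pair is a finite conjunction of conditions $F(R)\subseteq R'$, with $R$ invariant under $K$ and $R'$ invariant under $H$. There are two conditions for each relation of $\bC$, one with $R'={\sim}$, and one with $R'={\neq}$. By Theorem~\ref{thm:canon}, if they have a solution then they have a canonical one.

Let $q\geq\ell$ bound the arities in these conditions. A canonical solution yields a map from the $K$-orbits on $X^q$ to the $H$-orbits on $C^q$ which respects the conditions and commutes with all re-indexings $\{1,\dots,q\}\to\{1,\dots,q\}$. Conversely, by~$(*)$ every such map comes from a solution. A $K$-orbit on $X^q$ is given by a word in $\{0,1\}^q$ and by $m$ orbits of $(q+1)$-tuples under $H$. So the finitely many maps can be listed and tested.

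If $S$ is faithful, we find a decoding by running through the $H$-invariant subsets of $S^r\times C$ for $r=1,2,\dots$. Being the graph of a partial surjection is a first-order property, and invariance is decidable by Theorem~\ref{thm:tools}(2).
\end{proof}

\begin{lemma}\label{lem:structure}
Given a faithful sort $S$, we can compute a presented core $(\bA_S,\bS)$ with $\Pol(\bS)=\{f^S\mid f\in\Pol(\bC)\}$. The quotient map $\Gamma\colon U\to S$ is part of a pp-bi-interpretation of $\bC$ and $\bS$.
\end{lemma}
\begin{proof}
Compute a decoding $\Delta$. Let the relations of $\bS$ be the preimages under $\Delta$ of equality and of the relations of $\bC$, together with the graph
\[
T=\{(\bar s_1,\dots,\bar s_n,s)\mid (\Delta\bar s_1,\dots,\Delta\bar s_n)\in U,\ s=\Gamma(\Delta\bar s_1,\dots,\Delta\bar s_n)\}.
\]
These relations are preserved by every $f^S$. In particular they are $H$-invariant, so $\bS$ is a reduct of $\bA_S$.

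Conversely, a polymorphism $h$ of $\bS$ preserves the kernel of $\Delta$ and the preimages of the relations of $\bC$. It therefore induces, through $\Delta$, a polymorphism $f$ of $\bC$. Since $h$ preserves $T$, we get $h=f^S$. Hence $\Pol(\bS)$ is as claimed. The image of $\Aut(\bC)$ is dense in $\End(\bS)$, so $\bS$ is a core.

The preimages under $\Gamma$ of the relations of $\bS$, as well as the graph of $\Delta\circ\Gamma$, are invariant under $\Pol(\bC)$. The graph of $\Gamma\circ\Delta$ is $T$. So $(\Gamma,\Delta)$ is a pp-bi-interpretation.
\end{proof}

\subsection{Interpretations of prescribed dimension}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
Let $(\bA,\bC)$ and $(\bB,\bD)$ be presented cores. Passing to $\bC^+$ and $\bD^+$ reduces the fo- and ep-cases to the pp-case, which we now treat.

There are finitely many sorts of $\bC$ of dimension $n$, and we list them using Theorem~\ref{thm:tools}(2). By Lemma~\ref{lem:faithful} we select the faithful ones. For each of these we compute $(\bA_S,\bS)$, and we use Theorem~\ref{thm:tools}(3) to test whether $\bS$ and $\bD$ are pp-bi-definable. We accept if some test succeeds.

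If we accept, then $\bC$ and $\bD$ are pp-bi-interpretable in dimension $n$ by Lemma~\ref{lem:structure}. Conversely, let $\Gamma$ be part of a pp-bi-interpretation in dimension $n$, and let $S$ be its domain modulo its kernel. By~\eqref{eq:induced}, the bijection $S\to D$ given by $\Gamma$ conjugates $f^S$ to $\xi(f)$, where $\xi\colon\Pol(\bC)\to\Pol(\bD)$ is an isomorphism. So $S$ is faithful and its test succeeds.
\end{proof}

\section{On bi-interpretability: the computational complexity perspective}\label{sect:dec}

Let $(\bA,\bC)$ and $(\bB,\bD)$ be presented cores and $G=\Aut(\bC)$. We write $o_\bA(j)$ for the number of orbits of $j$-tuples of $\bA$, and similarly $o_\bB(j)$.

\subsection{Bounding the dimension: the group case}

\begin{definition}
Let $\phi\colon G\to\Aut(\bD)$ be a topological isomorphism, and let $G$ act on $D$ through $\phi$. The \emph{width} of $\phi$ is the least $d$ such that for each $e\in D$ there is $X\subseteq C$ with $|X|\leq d$ and $G_X\leq G_e$.
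\end{definition}

The next lemma is a one-sided form of the entanglement argument of~\cite{FP}, which goes back to Rubin~\cite{Rubin}.

\begin{lemma}\label{lem:widthNA}
If $\bD$ has no algebraicity, then $\phi$ has width at most $2$.
\end{lemma}
\begin{proof}
For $c\in C$, let $N(c)$ be the set of elements of $D$ with a finite $G_c$-orbit. There is a finite $V_c\subseteq D$ with $G_{V_c}\leq G_c$. As $\bD$ has no algebraicity, $N(c)\subseteq V_c$, so $N(c)$ is finite.

Fix $e\in D$ and a finite $X\subseteq C$ with $G_X\leq G_e$. Suppose that $e\notin N(c)$ for all $c\in X$. Then for each $c\in X$ there is $g_c\in G_c$ with $e\notin g_cV_c$. The pointwise stabiliser of $\bigcup_{c\in X}g_cV_c$ fixes $X$, and hence $e$. This is impossible without algebraicity.

So $e\in N(c)$ for some $c$. All $G_e$-orbits on $D\setminus\{e\}$ are infinite, so Neumann's lemma gives $g\in G_e$ with $N(c)\cap N(gc)=\{e\}$. Thus every element of $G$ fixing $c$ and $gc$ fixes $e$.
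\end{proof}

\begin{lemma}\label{lem:widthWEI}
If $\bC$ has weak elimination of imaginaries, then $\phi$ has width at most $o_\bA(o_\bB(2))$.
\end{lemma}
\begin{proof}
For $e\in D$, let $T(e)$ be the set of elements of $C$ with a finite $G_e$-orbit. Take a finite $X$ with $G_X\leq G_e\leq G_{\{X\}}$. Then $X\subseteq T(e)\subseteq\acl(X)$. The set $\acl(X)$ is finite and $G_e$-invariant, so $T(e)=\acl(X)$. In particular $G_{T(e)}\leq G_e$, and it suffices to bound $|T(e)|$.

Choose $c_1,\dots,c_r\in T(e)$ such that the sets $T_i=\acl(c_1,\dots,c_i)$, for $0\leq i\leq r$, strictly increase and $T_r=T(e)$. The group $G_{T_i}$ has only infinite orbits on $C\setminus T_i$. By Neumann's lemma it contains $g_i$ with $T(e)\cap T(g_ie)=T_i$. These intersections have different sizes, so the pairs $(e,g_ie)$ lie in $r+1$ different orbits. Hence $r+1\leq o_\bB(2)$.

The group $\Aut(\bA)_{c_1,\dots,c_r}$ is extremely amenable and preserves the finite set $T(e)$, so it fixes $T(e)$ pointwise. The tuples $(c_1,\dots,c_r,t)$ with $t\in T(e)$ therefore lie in different orbits of $\bA$. Thus $|T(e)|\leq o_\bA(r+1)\leq o_\bA(o_\bB(2))$.
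\end{proof}

\subsection{Extending to the polymorphism clone}

\begin{lemma}\label{lem:widthToDim}
Let $\xi\colon\Pol(\bC)\to\Pol(\bD)$ be a topological isomorphism whose restriction to $G$ has width at most $d$, where $d\geq1$.
\begin{itemize}
\item[(i)] If $\bD$ is transitive, then $\xi$ is induced by a pp-bi-interpretation in dimension $d$.
\item[(ii)] If $|C|\geq2$, all polymorphisms of $\bC$ are essentially unary, and $\bD$ has at most $m$ orbits of elements, then $\xi$ is induced by a pp-bi-interpretation in dimension $d+m+1$.
\end{itemize}
\end{lemma}
\begin{proof}
It suffices to find a surjection $\Gamma\colon U\to D$ of the required dimension such that $U$ is invariant under $\Pol(\bC)$ and~\eqref{eq:induced} holds. Then $S=U/\ker\Gamma$ is a faithful sort, $\Gamma$ conjugates $\Pol(\bS)$ to $\Pol(\bD)$, and Lemma~\ref{lem:structure} applies.

Since $G$ is dense in $\End(\bC)$ and $\xi$ is continuous, any $G$-equivariant surjection on a $G$-invariant set $U$ has the required properties for unary $f$.

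(i) Pick $e\in D$ and $a\in C^d$ with $G_a\leq G_e$. Put $U=Ga$ and $\Gamma(ga)=\xi(g)(e)$. Let $f$ be a $j$-ary polymorphism and $u_i=g_ia$ for $1\leq i\leq j$. Then $h=f(g_1,\dots,g_j)$ is an endomorphism, so $f(u_1,\dots,u_j)=h(a)\in U$. Moreover
\[
\Gamma\bigl(f(u_1,\dots,u_j)\bigr)=\xi(h)(e)=\xi(f)(\Gamma u_1,\dots,\Gamma u_j).
\]

(ii) Pick representatives $e_i$ of the orbits on $D$, and $a_i\in C^d$ with $G_{a_i}\leq G_{e_i}$. Fix distinct $x,y\in C$, and let $t_i\in C^{m+1}$ have $y$ in position $i$ and $x$ elsewhere. The tuples $t_i$ have different equality patterns. So $\Gamma(g(a_i,t_i))=\xi(g)(e_i)$ is a well-defined equivariant surjection. This suffices because all polymorphisms are essentially unary.
\end{proof}

\begin{lemma}\label{lem:injective}
Let $\bC,\bD$ be without algebraicity, and let all polymorphisms of $\bC$ be essentially injective. If $\bC$ and $\bD$ are pp-bi-interpretable, then they are pp-bi-definable.
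\end{lemma}
\begin{proof}
Let $\Gamma\colon U\to D$ be part of a pp-bi-interpretation inducing $\xi$. A topological isomorphism between the automorphism groups of two $\omega$-categorical structures without algebraicity is conjugation by a bijection~\cite[Corollary~32]{FP}. So we may assume that $C=D$ and that $\xi$ fixes $G$ pointwise. For $u\in U$, the element $\Gamma(u)$ is then fixed by $G_u$, and hence is an entry of $u$.

Let $f$ be an $m$-ary polymorphism and $e_1,\dots,e_m\in C$. By Neumann's lemma there are $u_i,u_i'\in\Gamma^{-1}(e_i)$ with no common entry other than $e_i$. By~\eqref{eq:induced}, the element $\xi(f)(e_1,\dots,e_m)$ is an entry of both $f(u_1,\dots,u_m)$ and $f(u'_1,\dots,u'_m)$. So it equals $f(x_1,\dots,x_m)=f(x'_1,\dots,x'_m)$ for some entries $x_i$ of $u_i$ and $x_i'$ of $u_i'$. In each coordinate $i$ on which $f$ depends, essential injectivity gives $x_i=x_i'$, and thus $x_i=e_i$. Hence $\xi(f)=f$.
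\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\bA,\bC)$ and $(\bB,\bD)$ be presented cores satisfying the hypothesis. A one-element structure is bi-interpretable exactly with the one-element structures, so assume $|C|,|D|\geq2$. Put
\[
d=\max\{2,\ o_\bA(o_\bB(2)),\ o_\bB(o_\bA(2))\},\qquad n=d+\max\{o_\bA(1),o_\bB(1)\}+1.
\]

Consider an fo-bi-interpretation of $\bC$ and $\bD$, inducing $\phi\colon\Aut(\bC)\to\Aut(\bD)$. By Lemmas~\ref{lem:widthNA} and~\ref{lem:widthWEI}, one of $\phi,\phi^{-1}$ has width at most $d$. Apply Lemma~\ref{lem:widthToDim}(ii) to $\bC^+$ and $\bD^+$. It shows that $\phi$ or $\phi^{-1}$ is induced by an fo-bi-interpretation in dimension $n$. Running the algorithm of Theorem~\ref{thm:dimension} for both orders of the inputs therefore decides the fo- and ep-cases.

For~(a), use Lemma~\ref{lem:faithful} to compute a decoding for each of the finitely many faithful sorts of dimension $n$ of $\bC^+$ and of $\bD^+$. Let $d'\geq d$ bound the dimensions of these decodings. We claim that for $\phi$ as above, both $\phi$ and $\phi^{-1}$ have width at most $d'$. By symmetry, suppose that $\phi$ has width at most $d$. We have just seen that $D$ is then in equivariant bijection with a faithful sort $S$ of $\bC^+$ of dimension $n$. Each $c\in C$ is the value of the decoding at a tuple of at most $d'$ elements of $S$, and is fixed by the stabiliser of that tuple. So $\phi^{-1}$ has width at most $d'$.

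A pp-bi-interpretation is in particular an fo-bi-interpretation. So if $\bC$ and $\bD$ are pp-bi-interpretable and one of them is transitive, then by Lemma~\ref{lem:widthToDim}(i) they are pp-bi-interpretable in dimension $d'$, in one of the two orders. This is decidable by Theorem~\ref{thm:dimension}.

Case~(b) follows from Lemma~\ref{lem:injective} and Theorem~\ref{thm:tools}(3).
\end{proof}

\section{On bi-interpretability: the descriptive set theory perspective}\label{sect:borel}

Fix a connected locally finite graph $\Lambda$ with vertex set $\bN$. We build a structure with one sort for each vertex of $\Lambda$, in which adjacent sorts interpret each other. Each single sort will be $\omega$-categorical, and the automorphism group will remember $\Lambda$ but no distinguished vertex of it.

The amalgamation method is that of Hrushovski's $\omega$-categorical pseudoplane~\cite{Hrushovski}; see~\cite{EHN} for an exposition. What we add is the colouring by $\Lambda$.

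\subsection{The construction}
A \emph{$\Lambda$-graph} is a graph with a homomorphism to $\Lambda$, called its \emph{colouring}. Embeddings preserve colours, and subsets carry the induced structure. For a finite $\Lambda$-graph $X$ with $e(X)$ edges, put
\[
\delta(X)=3|X|-2e(X).
\]
Then $\delta(X\cup Y)+\delta(X\cap Y)\leq\delta(X)+\delta(Y)$, with equality if no edge joins $X\setminus Y$ to $Y\setminus X$. In the latter case we call $X\cup Y$ the \emph{free amalgam} of $X$ and $Y$ over $X\cap Y$.

A finite set $A\subseteq X$ is \emph{closed} in $X$, written $A\leq X$, if $\delta(Y)>\delta(A)$ for all finite $Y$ with $A\subsetneq Y\subseteq X$. By the inequality above, $A\leq X$ implies $A\cap Y\leq Y$ for all $Y\subseteq X$. It follows that $\leq$ is transitive and that intersections of closed sets are closed.

Let $\cK$ be the class of finite $\Lambda$-graphs in which every non-empty subset $Y$ satisfies
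\begin{equation}\label{eq:size}
|Y|\leq 2^{\delta(Y)-3}.
\end{equation}
A member of $\cK$ has no triangle and no $4$-cycle, and the empty set, the vertices, and the edges are closed in it. A $\Lambda$-graph which is a path on three vertices belongs to $\cK$.

\begin{lemma}\label{lem:amalgam}
Let $B_1,B_2\in\cK$, and let $A$ be closed in both. Then their free amalgam over $A$ belongs to $\cK$, and $B_1,B_2$ are closed in it.
\end{lemma}
\begin{proof}
For a subset $Y$ of the amalgam put $Y_i=Y\cap B_i$, so that $\delta(Y)=\delta(Y_1)+\delta(Y_2)-\delta(Y\cap A)$. If $Y\not\subseteq B_1$, then $Y\cap A\leq Y_2$ gives $\delta(Y)\geq\delta(Y_1)+1$. Thus $B_1$ is closed, and so is $B_2$ by symmetry. If $Y$ lies in neither $B_1$ nor $B_2$, and say $|Y_1|\geq|Y_2|$, then $|Y|\leq2|Y_1|\leq2^{\delta(Y_1)-2}\leq2^{\delta(Y)-3}$.
\end{proof}

By the usual Fra\"iss\'e argument there is, up to isomorphism, a unique countable $\Lambda$-graph $M=M_\Lambda$ which is the union of a chain of closed subsets from $\cK$ and has the following \emph{extension property}: if $A\leq M$ and $A\leq B\in\cK$, then $B$ embeds over $A$ onto a closed subset of $M$. Every isomorphism between closed subsets of $M$ extends to an element of $G=G_\Lambda:=\Aut(M)$.

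Each finite $X\subseteq M$ has a smallest closed superset $\cl(X)$. It minimises $\delta$ among the finite supersets of $X$. Indeed, by~\eqref{eq:size} there is a maximal minimiser $Z$. It is closed, so it contains $\cl(X)$, and it equals $\cl(X)$ because $\cl(X)$ is closed. Hence
\begin{equation}\label{eq:closure}
|\cl(X)|\leq2^{3|X|},\quad\text{and every connected component of $\cl(X)$ meets $X$.}
\end{equation}
The second assertion holds because deleting a component lowers $\delta$.

Let $M_v$ be the set of vertices of colour $v$. By the extension property it is infinite, and since vertices are closed it is a single $G$-orbit.

\begin{lemma}\label{lem:oligo}
Restriction to $M_0$ is a topological isomorphism from $G$ onto a closed transitive oligomorphic subgroup of $\Sym(M_0)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:closure}, the closure of an $n$-tuple from $M_0$ has at most $2^{3n}$ vertices, and their colours have distance at most $2^{3n}$ from $0$. As $\Lambda$ is locally finite, there are only finitely many such closures up to isomorphism. So $G$ has finitely many orbits on $M_0^n$.

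Let $vw$ be an edge of $\Lambda$ and $y\in M_w$. By the extension property, $y$ has two neighbours in $M_v$. As there are no $4$-cycles, any automorphism fixing both of them fixes $y$. Since $\Lambda$ is connected, every vertex of $M$ is therefore fixed by the pointwise stabiliser of a finite subset of $M_0$. So restriction is an embedding of topological groups. Its image is Polish, and hence closed.
\end{proof}

\subsection{Recovering the graph from the group}

The next lemma is weak elimination of imaginaries for $M$. This is a familiar feature of Hrushovski constructions, and we give a direct proof.

\begin{lemma}\label{lem:wei}
For every open subgroup $K\leq G$ there is a closed set $A$ with $G_A\leq K\leq G_{\{A\}}$.
\end{lemma}
\begin{proof}
Choose a closed set $A$ of least size with $G_A\leq K$. Let $B$ be the image of $A$ under an element of $K$, so that $G_B\leq K$, and put $I=A\cap B$. We show that $G_I\leq K$. By minimality this gives $B=A$, as required.

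Call $g\in G_I$ \emph{free} if $A\cup gA$ is closed and is the free amalgam of $A$ and $gA$ over $I$.

\emph{Step 1: $K$ contains a free element.} Put $F=\cl(A\cup B)$, and let $X_j$ be $A$ for even $j$ and $B$ for odd $j$. Starting from $g_0=1$, we choose $g_j\in K\cap G_I$, and write
\[
F_j=g_jF,\qquad Z_j=g_jX_j,\qquad W_j=F_0\cup\dots\cup F_j.
\]
Suppose $W_j$ is closed. By Lemma~\ref{lem:amalgam} and the extension property there is $h\in G_{Z_j}$ such that $W_j\cup hF_j$ is closed and is the free amalgam of $W_j$ and $hF_j$ over $Z_j$. Note that $G_{Z_j}=g_jG_{X_j}g_j^{-1}\leq K\cap G_I$. Put $g_{j+1}=hg_j$.

We have $Z_j\cap Z_{j+1}=g_{j+1}(A\cap B)=I$. It follows that a vertex outside $I$ lies in at most two of the sets $F_j$, and that these are consecutive. Also, every edge of $W_n$ lies inside some $F_j$.

Let $Y=\cl(A\cup g_nA)\subseteq W_n$. By~\eqref{eq:closure} its size is bounded independently of $n$. So for large $n$ there is $j$ with $0<j<n$ and $Y\cap F_j=I$. Then $Y$ is the free amalgam over $I$ of
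\[
Y'=Y\cap W_{j-1}\supseteq A\quad\text{and}\quad Y''=Y\cap(F_{j+1}\cup\dots\cup F_n)\supseteq g_nA.
\]
Since $A$ and $g_nA$ are closed,
\[
\delta(Y)=\delta(Y')+\delta(Y'')-\delta(I)\geq\delta(A)+\delta(g_nA)-\delta(I)=\delta(A\cup g_nA),
\]
and the inequality is strict unless $Y'=A$ and $Y''=g_nA$. But $Y$ minimises $\delta$ among the supersets of $A\cup g_nA$. So $Y=A\cup g_nA$, and $g_n$ is free.

\emph{Step 2: $K$ contains all free elements.} Let $g,g'$ be free. The identity on $A$ and $g'g^{-1}$ on $gA$ together form an isomorphism between closed sets, which extends to an element of $G_A$. Hence $g'\in G_A\,g\,G_A$, and Step~1 applies.

\emph{Step 3: $G_I\leq K$.} Let $h\in G_I$ and $E=\cl(A\cup hA)$. Choose $g\in G_I$ such that $E\cup gA$ is closed and is the free amalgam of $E$ and $gA$ over $I$. This set is also the free amalgam of $E$ and $A\cup gA$ over $A$, so $A\cup gA$ is closed by Lemma~\ref{lem:amalgam}. Likewise $hA\cup gA$ is closed. Thus $g$ and $h^{-1}g$ are free, and $h\in K$.
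\end{proof}

\begin{proposition}\label{prop:recover}
Every topological isomorphism $\psi\colon G_\Lambda\to G_{\Lambda'}$ is conjugation by an isomorphism between the underlying graphs of $M_\Lambda$ and $M_{\Lambda'}$, and this isomorphism induces an isomorphism $\Lambda\to\Lambda'$. Conversely, every isomorphism $\Lambda\to\Lambda'$ arises in this way.
\end{proposition}
\begin{proof}
If $A$ is closed and $x\notin A$, then the $G_A$-orbit of $x$ is infinite: amalgamate many copies of $\cl(A\cup\{x\})$ freely over $A$. So for closed $A,B$ we have $G_B\leq G_A$ if and only if $A\subseteq B$.

We claim that the groups $G_A$ with $A$ closed are exactly the open subgroups without a proper open subgroup of finite index. Every subgroup with the latter property has the form $G_A$ by Lemma~\ref{lem:wei}. Conversely, let $K\leq G_A$ be open and of finite index, and take a closed $A'$ with $G_{A'}\leq K\leq G_{\{A'\}}$. The elements of $A'$ have finite $G_A$-orbits. So $A'\subseteq A$, and $K=G_A$.

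Therefore $\psi$ induces an isomorphism between the posets of closed sets. The minimal non-empty closed sets are the singletons. We thus obtain a bijection $\theta\colon M_\Lambda\to M_{\Lambda'}$ which commutes with $\cl$, and such that $\psi$ maps the stabiliser of $x$ to that of $\theta(x)$. Comparing the stabilisers of $gx$ and of its image gives $\psi(g)=\theta g\theta^{-1}$.

Distinct vertices $x,y$ are adjacent if and only if $\cl\{x,z\}=\{x,y,z\}$ for some third vertex $z$. Indeed, an edge $xy$ extends to a closed path $x,y,z$. This path has $\delta=5<6=\delta(\{x,z\})$, so it equals $\cl\{x,z\}$. Conversely, if $\cl\{x,z\}=\{x,y,z\}$, then this set has $\delta\leq6$, so it spans at least two edges. The pair $xz$ is not an edge, since edges are closed. So $xy$ is an edge.

Hence $\theta$ is a graph isomorphism. It maps orbits to orbits, and these are the colour classes. Two colours are adjacent exactly when an edge joins their classes, so $\theta$ induces an isomorphism $\Lambda\to\Lambda'$. The last assertion follows from the uniqueness of $M_{\Lambda'}$.
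\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Build $M_\Lambda$ as a chain of finite closed sets by a fixed bookkeeping, and identify $M_0$ with $\bN$ in order of appearance. Two tuples lie in the same orbit if and only if their closures are isomorphic by a map sending one tuple to the other. So the orbit equivalence relations on tuples from $M_0$ are computable from $\Lambda$.

Let $\bM_\Lambda$ be the structure on $\bN$ which has, for every finite set of tuples of a common length, a symbol naming the union of their orbits. The map $\Lambda\mapsto\bM_\Lambda$ is Borel. By Lemma~\ref{lem:oligo}, $\bM_\Lambda$ is transitive and $\omega$-categorical, and its automorphism group is topologically isomorphic to $G_\Lambda$. Every fo-definable relation of $\bM_\Lambda$ is atomic. So $\bM_\Lambda$ is a core, and the three notions of bi-interpretability coincide for these structures. By Proposition~\ref{prop:recover}, $\bM_\Lambda$ and $\bM_{\Lambda'}$ are bi-interpretable if and only if $\Lambda\cong\Lambda'$.

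The relation $E_\infty$ Borel-reduces to isomorphism of connected locally finite graphs, even of locally finite trees~\cite{JKL}. This proves the first statement. For the second, recall from~\cite{NST} that fo-bi-interpretability is Borel bireducible with topological isomorphism of closed oligomorphic groups, and that the latter Borel-reduces to $E_\infty$.
\end{proof}

Let $\Out(G)$ denote the group of topological automorphisms of $G$ modulo the inner ones.

\begin{corollary}\label{cor:out}
As abstract groups, $\Out(G_\Lambda)\cong\Aut(\Lambda)$. In particular, there is a closed oligomorphic group whose outer automorphism group is countably infinite, and hence not profinite.
\end{corollary}
\begin{proof}
Proposition~\ref{prop:recover} gives a surjective homomorphism from the topological automorphisms of $G_\Lambda$ to $\Aut(\Lambda)$. An automorphism lies in its kernel if and only if the map $\theta$ from that proof preserves colours, that is, $\theta\in G_\Lambda$. For the second statement, let $\Lambda$ be the two-way infinite path.
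\end{proof}

\section{A question of Feller and Pinsker}\label{sect:question}

We now construct isomorphisms of monoids and clones which fix all automorphisms but are not conjugations.

Let $\Omega$ be the disjoint union of countably infinite sets $P_1,P_2,Q,R$. Let $\bH$ be the Fra\"iss\'e limit, with domain $R$, of the finite structures having one $n$-ary relation $E_n$ for each $n\geq2$, where each $E_n$ holds only of injective tuples. The group
\[
G=\Sym(P_1)\times\Sym(P_2)\times\Sym(Q)\times\Aut(\bH)
\]
is oligomorphic and without algebraicity. Write $\overline G$ for its closure in $\Omega^\Omega$.

A \emph{collapse} is a map $z\colon\Omega\to R$ whose kernel classes are $P_1$, $P_2$, $R$, and the singletons of $Q$. It has \emph{type $\infty$} if no relation of $\bH$ holds on its range. For $n\geq2$ and $i\in\{1,2\}$, it has \emph{type $(n,i)$} if the relations holding on its range are exactly
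\[
E_n\bigl(z(p),z(q_2),\dots,z(q_n)\bigr)\qquad\text{for $p\in P_i$ and distinct $q_2,\dots,q_n\in Q$.}
\]
For a function $s\colon\{2,3,\dots\}\to\{1,2\}$, let $\cM_s$ consist of $\overline G$, the constant maps with value in $R$, and the collapses of type $\infty$ or of some type $(n,s(n))$.

\begin{lemma}\label{lem:monoids}
Each $\cM_s$ is a closed monoid with group of invertibles $G$. Moreover:
\begin{itemize}
\item[(i)] If $s$ and $t$ differ in finitely many places, then there is a topological isomorphism $\cM_s\to\cM_t$ which is the identity on $\overline G$.
\item[(ii)] If a permutation of $\Omega$ preserves each of $P_1,P_2,Q,R$ and conjugates $\cM_s$ to $\cM_t$, then $s=t$.
\end{itemize}
\end{lemma}
\begin{proof}
Composing with elements of $\overline G$, on either side, preserves the type of a collapse. A product $zz'$ of two maps from $\cM_s\setminus\overline G$ is constant, with the value that $z$ takes on $R$. So $\cM_s$ is a monoid, and its invertibles form $G$. The collapses of any one type form a closed set, and a limit of collapses of types $(n,s(n))$ with $n\to\infty$ has type $\infty$. So $\cM_s$ is closed.

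(i) We may assume that $s$ and $t$ differ only at $n$. The set $Z$ of collapses of type $(n,s(n))$ is clopen in $\cM_s$, since it is defined there by a single instance of $E_n$. Let $\tau$ be an involution of $\Omega$ which exchanges $P_1$ with $P_2$ and fixes $Q\cup R$ pointwise. Put $\xi(z)=z\tau$ for $z\in Z$, and $\xi(z)=z$ otherwise. This is a homeomorphism $\cM_s\to\cM_t$.

For $g\in\overline G$ and $z\in Z$ we have $\xi(gz)=g\,\xi(z)$. We also have $\xi(zg)=\xi(z)g$, because $z$ is constant on $P_1$ and on $P_2$. Finally, $\xi$ does not change the value of a map on $R$, so it respects products of two maps outside $\overline G$. Thus $\xi$ is a monoid isomorphism.

(ii) For $n\geq1$, say that $z\in\cM_s$ \emph{separates at $(n,i)$} if $z(p,q_2,\dots,q_n)$ and $z(q_1,\dots,q_n)$ lie in different $G$-orbits for all $p\in P_i$ and distinct $q_1,\dots,q_n\in Q$. Elements of $\overline G$ separate at every $(n,i)$. Constants and collapses of type $\infty$ never separate. A collapse of type $(m,j)$ separates at $(n,i)$ exactly when $i=j$ and $n\geq m$.

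So $s(n)=i$ if and only if some element of $\cM_s$ separates at $(n,i)$ but not at $(n-1,i)$. A permutation as in~(ii) normalises $G$, and hence preserves this condition.
\end{proof}

To obtain cores, we hide $\cM_s$ in operations of higher arity. Add a further countably infinite set $T$, and for $x\in(\Omega\cup T)^m$ put $I(x)=\{j\mid x_j\in T\}$. Let $\cC_s$ consist of the operations on $\Omega\cup T$ of the form
\[
f(x)=h_{I(x)}(x_i).
\]
Here $i\in\{1,\dots,m\}$ is fixed, and the maps $h_I$, for $I\subseteq\{1,\dots,m\}$, satisfy the following conditions:
\begin{itemize}
\item $h_I$ is an injection $T\to T$ if $i\in I$;
\item $h_I\in\cM_s$ if $i\notin I$;
\item $h_\emptyset\in\overline G$.
\end{itemize}

\begin{lemma}\label{lem:clones}
Each $\cC_s$ is a closed clone whose unary part is the closure of $G\times\Sym(T)$. Moreover:
\begin{itemize}
\item[(i)] If $s$ and $t$ differ in finitely many places, then $\cC_s$ and $\cC_t$ are topologically isomorphic.
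\item[(ii)] If a permutation preserves each of $P_1,P_2,Q,R,T$ and conjugates $\cC_s$ to $\cC_t$, then $s=t$.
\end{itemize}
\end{lemma}
\begin{proof}
The data $(i,(h_I))$ are determined by $f$, since $i$ is the only coordinate on which $f$ depends on $T^m$. The $m$-ary part of $\cC_s$ is closed, and it is homeomorphic to the disjoint union, over $i$, of the products of the spaces in which the $h_I$ range. It contains the projections, and for $m=1$ it is as stated.

Let $f$ have data $(i,(h_J))$, and let $f_1,\dots,f_m$ have a common arity and data $(i_j,(h^j_I))$. Put $J(I)=\{j\mid i_j\in I\}$. Then $f(f_1,\dots,f_m)$ has data
\[
\bigl(i_i,\ (h_{J(I)}\circ h^i_I)_I\bigr).
\]
As $J(\emptyset)=\emptyset$, this shows that $\cC_s$ is a clone. The same formula gives~(i): apply the isomorphism of Lemma~\ref{lem:monoids}(i) to every $h_I$ with $i\notin I$.

For~(ii), observe that $\cM_s$ is the set of maps $x\mapsto f(x,y)$ on $\Omega$, where $y\in T$ and $f\in\cC_s$ is binary with $f(\Omega\times T)\subseteq\Omega$. Now use Lemma~\ref{lem:monoids}(ii).
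\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noalg}]
Let $\bA_s$ be the structure on $\Omega$ which has, for every tuple $a$, a symbol naming $\{z(a)\mid z\in\cM_s\}$. Let $\bC_s$ be the structure on $\Omega\cup T$ which has, for all tuples $a_1,\dots,a_m$ of a common length, a symbol naming the set of all $f(a_1,\dots,a_m)$ with $f\in\cC_s$ of arity $m$. Since $\cM_s$ and $\cC_s$ are closed, $\End(\bA_s)=\cM_s$ and $\Pol(\bC_s)=\cC_s$. Both structures are $\omega$-categorical and without algebraicity, and $\bC_s$ is a core. Membership of a tuple in one of their relations is an open condition on $s$, so both depend on $s$ in a Borel way.

Suppose $s$ and $t$ differ in finitely many places. By part~(i) of Lemmas~\ref{lem:monoids} and~\ref{lem:clones}, the structures $\bA_s,\bA_t$ are ep-bi-interpretable, as both have constant endomorphisms, and $\bC_s,\bC_t$ are pp-bi-interpretable.

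A conjugation between two of our monoids, or two of our clones, permutes the four or five orbits of the group of invertibles. By part~(ii) of the lemmas, each conjugacy class therefore contains $\cM_t$, or $\cC_t$, for only finitely many $t$. If $\bA_t$ is ep-bi-interpretable with $\bA_s$, then by~\eqref{eq:induced} the monoid $\cM_t$ is conjugate to the action of $\cM_s$ on one of the countably many definable quotients of subsets of powers of $\Omega$. So for fixed $s$ this happens for only countably many $t$. The same argument applies to $\bC_s$.

If either relation in the theorem were smooth, we would obtain a Borel function from $\{1,2\}^{\{2,3,\dots\}}$ to the reals which is invariant under finite changes and has countable fibres. By the topological zero-one law~\cite[Section~8]{Kechris}, a Borel function invariant under finite changes is constant on a comeagre set. This is a contradiction.
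\end{proof}

In this family, each pp-bi-interpretability class is infinite and each pp-bi-definability class is finite. So the two notions differ for $\omega$-categorical cores without algebraicity, and Lemma~\ref{lem:injective} has no analogue for such cores in general.

\end{document}
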